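\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\EExt}{\mathscr Ext}
\newcommand{\HHom}{\mathscr Hom}
\newcommand{\p}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
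\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Instantons in characteristic two]{Instanton bundles in characteristic two\\ and the Atiyah--Rees invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Instanton bundles, Atiyah--Rees invariant, semicharacteristic, Fano threefolds, liftings to characteristic zero}
\subjclass[2020]{14J60, 14G17, 14F35}

\begin{abstract}
A rank-$2$ bundle on $\p^3$ with trivial determinant has an invariant modulo $2$, due to Atiyah and Rees, which is constant in families in every characteristic other than $2$. We show that it is not constant in characteristic $2$: instantons of any even charge $n\ge4$ specialize to stable bundles with non-zero invariant. The same phenomenon occurs on separably rationally connected Fano threefolds.

In mixed characteristic we obtain stable bundles on $\p^3$ having the same reduction and different topological types. This gives a rational fourfold with two simply connected liftings which have the same torsion-free cohomology ring and the same Chern classes, but different homotopy groups.
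\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a smooth projective threefold over a field and let $F$ be a rank-$2$ bundle on $X$ with $\det F\simeq\omega_X$. Serre duality exchanges $\HH^i(X,F)$ and $\HH^{3-i}(X,F)$, so $\chi(F)=0$. What remains is the \emph{semicharacteristic}:
\[
\sigma(F)=\hh^0(X,F)+\hh^1(X,F)\in\Z/2.
\]
For a rank-$2$ bundle $E$ on $\p^3$ with $c_1(E)=0$, one sets:
\[
\alpha(E)=\sigma(E(-2)).
\]
The bundle $E$ is an \emph{instanton} of charge $n$ if it is stable, $c_2(E)=n$ and $\HH^1(\p^3,E(-2))=0$. Instantons thus have $\alpha=0$.

Over $\C$, Atiyah and Rees \cite{AR} proved that $\alpha(E)$ depends only on the underlying topological bundle, and that it distinguishes the two topological types with given $c_2$. In particular it is constant in families, and it is the first invariant used to separate components of the moduli space of stable bundles, see \cite{Har}. Algebraic proofs of this constancy, modelled on Mumford's theorem on theta-characteristics \cite{Mum}, were given by Kempf \cite{Kem} and Sorger \cite{Sor}. They apply to any threefold, but exclude characteristic $2$. As far as we know, it has remained open whether $\alpha$ is a deformation invariant in that characteristic, and whether the topological type of a bundle on $\p^3$ is determined by its reduction modulo $2$.

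\medskip

Our first result answers both questions in the negative. Throughout the paper, $R$ is a henselian discrete valuation ring with fraction field $K$, whose residue field $k$ is algebraically closed of characteristic $2$.

\begin{THM}\label{main}
For every $n\ge4$ there are rank-$2$ bundles $\sE'$ and $\sE''$ on $\p^3_R$, with $c_1=0$ and $c_2=n$, stable on both fibres, such that:
\begin{enumerate}[i)]
\item their special fibres are isomorphic to the same bundle $E_0$;
\item $\alpha(\sE'_K)\ne\alpha(E_0)=\alpha(\sE''_K)$;
\item if $n$ is even, then $\sE'_K$ is an instanton.
\end{enumerate}
\end{THM}

For $R=k[[t]]$, the theorem says that $\alpha$ is not locally constant on the moduli space of stable bundles on $\p^3_k$. For even $n$, the closure of the instanton locus contains bundles with $\alpha=1$. For $R=\Z_{(2)}^{\rm sh}\subset\C$, the strict henselization of $\Z$ at $2$, it gives two stable bundles with the same reduction which are not topologically isomorphic over $\C$.

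The phenomenon is not special to $\p^3$. On a Fano threefold, the analogue of an instanton is, up to a twist, a stable rank-$2$ bundle $F$ with $\det F\simeq\omega_X$ and $\HH^1(X,F)=0$, see \cite{Fae,Kuz}.

\begin{THM}\label{fano}
Let $\sX$ be a smooth projective $R$-scheme whose special fibre $X$ is a separably rationally connected Fano threefold with $\HH^1(X,\OO_X)=\HH^2(X,\OO_X)=0$. There are rank-$2$ bundles $\sF'$ and $\sF''$ on $\sX$ with determinant $\omega_{\sX/R}$, having the same special fibre $F_0$, such that $F_0$ is slope-stable with respect to $-K_X$ and:
\[
\hh^1(\sF'_K)=0,\qquad \hh^1(F_0)=\hh^1(\sF''_K)=1.
\]
In particular $\sigma(\sF'_K)\neq\sigma(F_0)$. The charge $-K_X\cdot c_2(F_0)$ can be taken arbitrarily large.
\end{THM}

Next, we look at the topology of liftings. Two smooth projective liftings of a variety of characteristic $p$ have the same \'etale homotopy type away from $p$, by Artin and Mazur \cite{AM}. At $p$ this fails, as Bhatt, Morrow and Scholze showed that the torsion in their cohomology may differ, see \cite[Section 2.1]{BMS}. Theorem \ref{main} produces a difference which is invisible in cohomology, on a variety as simple as a $\p^1$-bundle over $\p^3$.

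\begin{THM}\label{homotopy}
Let $R=\Z_{(2)}^{\rm sh}\subset\C$. There are smooth projective $R$-schemes $\sZ'$ and $\sZ''$, whose special fibres are the same $\p^1$-bundle over $\p^3_k$, and whose complex fibres $Z'$ and $Z''$ satisfy the following.
\begin{enumerate}[i)]
\item They are simply connected, and their integral cohomology is torsion-free and generated by divisor classes.
\item There is a ring isomorphism $\HH^*(Z',\Z)\simeq\HH^*(Z'',\Z)$ preserving the Chern classes.
\item $\pi_6(Z')\simeq\Z/2$ and $\pi_6(Z'')\simeq\Z/4$.
\end{enumerate}
\end{THM}

Dimension $4$ is the least possible here. In lower dimension, conditions i) and ii) imply homotopy equivalence, by the Whitehead--Milnor theorem for surfaces and by the classification of Wall and Jupp \cite{Wal,Jup} for threefolds.

\medskip

The bundles come from a ribbon on an elliptic curve which deforms both to a connected curve of genus $1$ and to two disjoint ones. Such jumps of $\hh^0(\OO)$ go back to Raynaud's wild fibres \cite{Ray}. The device of degenerating an \'etale double cover to a trivial infinitesimal one, along the map $\Z/2\to\mu_2$, is also the one used in \cite[Section 2.1]{BMS}. The point for us is that in residue characteristic $2$ both deformations have trivial dualizing sheaf, so that the Hartshorne--Serre correspondence can be applied to them.

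Section \ref{basic} recalls this correspondence over $R$. In Section \ref{ribbon} we construct the two deformations and the associated bundles on a general threefold. Sections \ref{P3} and \ref{Fano} treat $\p^3$ and Fano threefolds. The homotopy groups are computed in Section \ref{top}.

\section{Basic facts about self-dual bundles on threefolds}\label{basic}

\subsection{Notations and conventions}

We fix a uniformizer $\pi$ of $R$. Since $k$ has characteristic $2$, we have:
\begin{equation}\label{divides}
2/\pi\in R.
\end{equation}
The subscripts $0$ and $K$ denote special and generic fibres. We write $\sI_Y$ and $N_Y$ for the ideal sheaf and the normal sheaf of a subscheme $Y$.

In this section and the next one, $\sX$ is a smooth projective $R$-scheme whose special fibre $X$ is a connected threefold satisfying:
\begin{equation}\label{acyclic}
\HH^i(X,\OO_X)=0,\qquad\mbox{for $i>0$}.
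\end{equation}
We set $\omega=\omega_{\sX/R}$. By Serre duality and base change, $\HH^i(\omega)=0$ for $i\le2$, both on $\sX$ and on its fibres.

\subsection{The Hartshorne--Serre correspondence in families}

Let $\sY\subset\sX$ be a closed subscheme, flat over $R$, whose fibres are local complete intersection curves. Its relative dualizing sheaf is the line bundle $\omega_{\sY/R}=\EExt^2(\OO_\sY,\omega)$. It is computed locally by a Koszul complex, so its formation commutes with passing to the fibres. The next lemma is the relative form of \cite[Theorem 1.1]{Har}.

\begin{lem}\label{serre}
A nowhere vanishing section $s$ of $\omega_{\sY/R}$ determines a rank-$2$ bundle $\sF$ with $\det\sF\simeq\omega$, fitting into:
\begin{equation}\label{extension}
0\to\omega\to\sF\to\sI_\sY\to0.
\end{equation}
The special fibre of $\sF$ depends only on $\sY_0$ and on $s|_{\sY_0}$. If $F$ and $Y$ are the restrictions of $\sF$ and $\sY$ to either fibre of $\sX$, then:
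\begin{equation}\label{h1}
\hh^0(F)=0,\qquad\hh^1(F)=\hh^0(\OO_Y)-1.
\end{equation}
\end{lem}

\begin{proof}
We have $\HHom(\sI_\sY,\omega)\simeq\omega$ and $\EExt^1(\sI_\sY,\omega)\simeq\omega_{\sY/R}$. As $\HH^1(\omega)=\HH^2(\omega)=0$, the local-to-global spectral sequence gives:
\begin{equation}\label{ext}
\Ext^1(\sI_\sY,\omega)\simeq\HH^0(\sY,\omega_{\sY/R}).
\end{equation}
Let \eqref{extension} be the extension given by $s$. Since $s$ generates $\omega_{\sY/R}$, near a point of $\sY$ this extension is isomorphic to the Koszul resolution of $\sI_\sY$. So $\sF$ is locally free. Its determinant is $\omega$ because $\sY$ has codimension $2$.

By flatness, \eqref{extension} restricts to an extension of $\sI_{\sY_0}$ by $\omega_X$. The isomorphism \eqref{ext} also holds on $X$, and it takes this extension to $s|_{\sY_0}$. This proves the second statement.

Finally, on either fibre we have $\HH^i(F)\simeq\HH^i(\sI_Y)$ for $i=0,1$. Together with $\HH^1(\OO)=0$, this gives \eqref{h1}.
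\end{proof}

\section{Two deformations of an elliptic ribbon}\label{ribbon}

\subsection{Pinching an \'etale double cover}

Let $\sD'$ be the elliptic curve over $R$ with equation:
\[
y^2+xy=x^3+x.
\]
Its discriminant $-63$ is a unit. The point $(0,0)$ has order $2$ on both fibres, so translation by it is a free involution. Let $\sC$ be the quotient, an elliptic curve over $R$, and put $C=\sC_0$. We have two \'etale double covers of $\sC$, namely:
\[
\sD'\to\sC,\qquad\sD''=\sC\sqcup\sC\to\sC.
\]

Let $\sD$ be either of them, and write $\sD=\Spec_\sC\sB$. We define:
\[
\sA=\OO_\sC+\pi\sB\subset\sB,\qquad\sY=\Spec_\sC\sA.
\]
The two schemes obtained in this way are denoted by $\sY'$ and $\sY''$.

\begin{lem}\label{pinch}
For $\sY=\sY'$ and for $\sY=\sY''$, the following holds.
\begin{enumerate}[i)]
\item The scheme $\sY$ is flat and projective over $R$, its fibres are local complete intersections, and $\sY_K\simeq\sD_K$.
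\item The sheaf $\omega_{\sY/R}$ is trivial.
\item The special fibre of $\sY$ is the ribbon $Y_0=C\times\Spec k[\varepsilon]/(\varepsilon^2)$.
\end{enumerate}
Moreover, the restriction $\HH^0(\OO_{\sY''})\to\HH^0(\OO_{Y_0})$ is surjective.
\end{lem}

\begin{proof}
Locally on $\sC$ we can write:
\[
\sB=\OO_\sC[u]/(u^2-\tau u+\nu),
\]
where $\tau^2-4\nu$ is a unit because the cover is \'etale. Then $\sA$ is free with basis $1$ and $v=\pi u$, and:
\begin{equation}\label{equation}
v^2-\pi\tau v+\pi^2\nu=0.
\end{equation}
This proves i).

To prove ii), let $\tr:\sB\to\OO_\sC$ be the trace. By \eqref{divides}, it takes $\sA$ into $\pi\OO_\sC$. So we have a globally defined map:
\[
\lambda=\pi^{-1}\tr:\sA\to\OO_\sC.
\]
In the basis $1,v$, the bilinear form $(a,b)\mapsto\lambda(ab)$ has matrix:
\[
\begin{pmatrix}2/\pi&\tau\\ \tau&\pi(\tau^2-2\nu)\end{pmatrix}.
\]
The determinant of this matrix is the unit $\tau^2-4\nu$. Hence $\lambda$ freely generates the $\sA$-module $\HHom(\sA,\OO_\sC)$. Since $\omega_{\sC/R}$ is trivial, duality for the finite flat morphism $\sY\to\sC$ gives ii).

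Let us now reduce modulo $\pi$. By \eqref{equation}, the algebra $\sA_0$ is the direct sum of $\OO_C$ and of its nilradical, which has square zero and is locally generated by $v$. Also, $\lambda(v)=\tau$ is a unit on $C$, since $\tau^2-4\nu$ reduces to $\tau^2$. Thus $\lambda$ maps the nilradical isomorphically onto $\OO_C$. The preimage $\varepsilon$ of $1$ gives $\sA_0=\OO_C[\varepsilon]/(\varepsilon^2)$, which is iii).

For $\sD''$ we have $\sB=\OO_\sC\times\OO_\sC$ and we may take $u=(1,0)$ globally. The sections $1$ and $v$ of $\sA$ then restrict to the basis $1,\varepsilon$ of $\HH^0(\OO_{Y_0})$.
\end{proof}

\subsection{The associated bundles}

Let us call a curve in $X$ \emph{admissible} if it is isomorphic to $C$, and the restriction of $T_X$ to it is globally generated with vanishing $\HH^1$.

\begin{prop}\label{bundles}
Let $C\subset X$ be an admissible curve. Let $\Gamma$ be either empty, or an admissible curve disjoint from $C$, and set $r=0$ or $r=1$ accordingly. Then the embedding of $C$ extends to an embedding $Y_0\subset X$, and there are rank-$2$ bundles $\sF'$ and $\sF''$ on $\sX$, with determinant $\omega$, such that:
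\begin{enumerate}[i)]
\item they have the same special fibre $F_0$, which fits into:
\begin{equation}\label{F0}
0\to\omega_X\to F_0\to\sI_{Y_0\cup\Gamma}\to0;
\end{equation}
\item their fibres have no global sections, and:
\[
\hh^1(\sF'_K)=r,\qquad\hh^1(F_0)=\hh^1(\sF''_K)=r+1.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We first embed the ribbon. The bundle $N_C$ has rank $2$ and is generated by the sections of $T_X|_C$. As $C$ is a curve, a general section $\theta$ of $T_X|_C$ has nowhere vanishing image in $N_C$. The homomorphism:
\[
\OO_X\to\OO_{Y_0},\qquad f\mapsto f|_C+\varepsilon\,\theta(f),
\]
takes $\sI_C$ onto $\varepsilon\OO_C$, so it defines a closed embedding $Y_0\subset X$.

Next, we lift this embedding. The bundle $T_X|_{Y_0}$ is an extension of $T_X|_C$ by itself, so $\HH^1(T_X|_{Y_0})=0$. Therefore the schemes $\Hom_R(\sY',\sX)$ and $\Hom_R(\sY'',\sX)$ are smooth over $R$ at the point given by $Y_0\subset X$, see \cite[Sections I.2 and II.1]{Kol}. Since $R$ is henselian, we get morphisms $\sY'\to\sX$ and $\sY''\to\sX$ extending $Y_0\subset X$. They are closed embeddings, because they are proper and are closed embeddings on the special fibre.

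If $\Gamma\ne\emptyset$, we lift it in the same way to a copy $\tilde\Gamma\subset\sX$ of $\sC$. By properness, $\tilde\Gamma$ is disjoint from $\sY'$ and from $\sY''$. If $\Gamma=\emptyset$ we put $\tilde\Gamma=\emptyset$.

By Lemma \ref{pinch}, the curves $\sY'\cup\tilde\Gamma$ and $\sY''\cup\tilde\Gamma$ have trivial relative dualizing sheaves. Choose a generator $s'$ of the first one, and let $s_0$ be its restriction to $Y_0\cup\Gamma$. By the last statement of Lemma \ref{pinch}, $s_0$ extends to a section $s''$ of the second one. The zero locus of $s''$ is proper over $R$ and misses the special fibre, so it is empty.

Let $\sF'$ and $\sF''$ be the bundles associated with $s'$ and $s''$ by Lemma \ref{serre}. The same lemma gives i). Part ii) follows from \eqref{h1}, since:
\[
\hh^0(\OO_{\sD'_K})=1,\qquad\hh^0(\OO_{Y_0})=\hh^0(\OO_{\sD''_K})=2.\qedhere
\]
\end{proof}

\section{Instanton bundles on projective space}\label{P3}

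Here we take $\sX=\p^3_R$ and prove Theorem \ref{main}. By the Euler sequence, any embedding of $C$ in $\p^3_k$ is admissible. Stability will follow from the next lemma.

\begin{lem}\label{quadrics}
Let $Y_0\subset\p^3_k$ be an embedding of the ribbon, and let $Q\ne0$ be a quadratic form vanishing on $Y_0$. Then $C$ lies in a plane, and $Q$ is the square of an equation of this plane.
\end{lem}

\begin{proof}
Let $d$ be the degree of $C$, so that $\deg N_C=4d$. The kernel $M$ of the surjection:
\[
N_C^*\to\sI_C/\sI_{Y_0}\simeq\OO_C
\]
is a line bundle of degree $-4d$. Since $Q$ vanishes on $Y_0$, its image in $\HH^0(N_C^*(2))$ is a section of $M(2)$. This line bundle has degree $-2d$, so the section is zero. In other words, the partial derivatives of $Q$ vanish on $C$.

Assume that $C$ spans $\p^3$. These derivatives are linear forms, so they are zero. In characteristic $2$ this means that $Q$ is the square of a linear form. That form vanishes on $C$, a contradiction.

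So $C$ is a cubic in a plane $\ell=0$. It lies on no conic of this plane, hence $Q=\ell m$ for a linear form $m$. The vanishing of the derivatives says that $m$ vanishes on $C$. Thus $m$ is a multiple of $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We choose the curves in Proposition \ref{bundles} according to the following table.
\[
\begin{array}{c||c|c|c}
n&\deg C&\Gamma&r\\ \hline\hline
\mbox{even}&n/2+2&\mbox{empty}&0\\
\mbox{odd}&3&\mbox{of degree $n-2$}&1
\end{array}
\]
For even $n$ we have $\deg C\ge4$, and we take $C$ non-degenerate. For odd $n$ we have $n-2\ge3$. In this case we move $\Gamma$ by a general projective transformation, so that it is disjoint from $C$ and is not contained in the plane of $C$. In both cases $Y_0\cup\Gamma$ has degree $n+4$, and it lies on no quadric by Lemma \ref{quadrics}.

Set $\sE'=\sF'(2)$, $\sE''=\sF''(2)$ and $E_0=F_0(2)$. The sequence \eqref{F0} becomes:
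\[
0\to\OO_{\p^3}(-2)\to E_0\to\sI_{Y_0\cup\Gamma}(2)\to0.
\]
It gives $c_1(E_0)=0$, $c_2(E_0)=n$ and $\HH^0(E_0)=0$. So $E_0$ is stable. By semicontinuity $\sE'_K$ and $\sE''_K$ have no sections, and they are stable too. Finally, Proposition \ref{bundles} gives:
\[
\alpha(\sE'_K)=r,\qquad\alpha(E_0)=\alpha(\sE''_K)=r+1.
\]
For even $n$ we have $\hh^1(\sE'_K(-2))=r=0$, so $\sE'_K$ is an instanton.
\end{proof}

\begin{rmk}
For odd $n$, the construction does not produce instantons. We do not know whether instantons of odd charge can specialize to bundles with $\alpha=1$, nor whether $\alpha$ can jump among stable bundles with $c_2=3$.
\end{rmk}

\section{Instanton bundles on Fano threefolds}\label{Fano}

In this section $X$ is as in Theorem \ref{fano}, and $H=-K_X$. Note that \eqref{acyclic} holds, since $\HH^3(\OO_X)\simeq\HH^0(\omega_X)^*=0$.

\begin{lem}\label{curve}
There are admissible curves $C\subset X$ of arbitrarily large degree which lie on no effective divisor $D$ with $D\cdot H^2\le H^3/2$.
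\end{lem}

\begin{proof}
The effective divisors with $D\cdot H^2\le H^3/2$ are parametrized by a scheme of finite type, say of dimension at most $e$. Fix $N>\max(e,1)$. The $N$-tuples of points lying on one such divisor form a subset of $X^N$ of dimension at most $e+2N<3N$.

As $X$ is separably rationally connected, there is a morphism $g:\p^1\to X$ with $g^*T_X$ ample, see \cite[Theorem IV.3.7]{Kol}. Let $f:C\to X$ be the composition of $g$ with a morphism $C\to\p^1$ of degree $m>N$. Then $f^*T_X$ is a sum of line bundles of degree at least $m$. So, for every effective divisor $\Delta$ on $C$ of degree at most $N$, we have:
\begin{equation}\label{free}
\HH^1(C,f^*T_X(-\Delta))=0.
\end{equation}
These divisors form a proper family, so \eqref{free} holds on a smooth irreducible open neighbourhood $U$ of $f$ in $\Hom(C,X)$.

By \eqref{free} with $\deg\Delta=2$, each of the conditions $f(p)=f(q)$, for $p\ne q$, and $df_p=0$ has codimension $3$ in $U$. Since $(p,q)$ varies in dimension $2$, a general $f\in U$ is an embedding. By \eqref{free} with $\deg\Delta\le1$, its image is admissible.

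Finally, fix $N$ distinct points of $C$. The evaluation $U\to X^N$ at these points is smooth by \eqref{free}. So the image of a general $f$ contains $N$ general points of $X$, and hence lies on none of our divisors. Its degree grows with $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Apply Proposition \ref{bundles} to a curve given by Lemma \ref{curve}, with $\Gamma=\emptyset$. We get bundles with the required cohomology, and $H\cdot c_2(F_0)=2H\cdot C$ is arbitrarily large.

It remains to check that $F_0$ is slope-stable. If it is not, there is a non-zero map $L\to F_0$, where $L$ is a line bundle with $L\cdot H^2\ge-H^3/2$. As $\omega_X\cdot H^2=-H^3$, we have $\Hom(L,\omega_X)=0$. By \eqref{F0} we obtain a non-zero map $L\to\sI_{Y_0}$. Then $C$ lies on a divisor $D\in|L^*|$, and $D\cdot H^2\le H^3/2$. This contradicts the choice of $C$.
\end{proof}

\section{Homotopy groups of the two liftings}\label{top}

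In this section $R=\Z_{(2)}^{\rm sh}\subset\C$, and $\p^3$ stands for the complex manifold. We apply Theorem \ref{main} with $n=4$, and set:
\[
\sZ'=\p(\sE'),\qquad\sZ''=\p(\sE'').
\]
Both schemes have special fibre $\p(E_0)$. Let $E'$ and $E''$ be the complex fibres of $\sE'$ and $\sE''$, so that $\alpha(E')=0$ and $\alpha(E'')=1$.

\subsection{An invariant modulo 12}

We use the following results from topology.
\begin{enumerate}[a)]
\item For holomorphic rank-$2$ bundles on $\p^3$ with $c_1=0$, the value of $\alpha$ is an invariant of the underlying topological bundle, \cite{AR}.
\item We have $\pi_5(S^3)=\Z/2$, generated by the square $\eta^2$ of the Hopf map, and $\pi_6(S^3)=\Z/12$, in which $\eta^3$ is the element of order $2$, \cite[Chapter V]{Tod}.
\item We have $\pi_6(\Sp(2))=0$, as this group is in the stable range of Bott periodicity.
\end{enumerate}

We regard a rank-$2$ bundle $E$ with trivial determinant as a map from $\p^3$ to $B\SU(2)$. Composing with the Hopf fibration $p:S^7\to\p^3$, we get an element:
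\[
\beta(E)\in\pi_7(B\SU(2))\simeq\pi_6(S^3)=\Z/12.
\]

\begin{lem}\label{pi6}
The group $\pi_6(\p(E))$ is the quotient of $\Z/12$ by $\beta(E)$.
\end{lem}

\begin{proof}
Let $P\to S^7$ be the unit sphere bundle of $p^*E$, which is the principal $\SU(2)$-bundle classified by $\beta(E)$. The maps $P\to\p(p^*E)\to\p(E)$ are circle bundles, so $\pi_6(P)\simeq\pi_6(\p(E))$. Now use the exact sequence:
\[
\pi_7(S^7)\to\pi_6(S^3)\to\pi_6(P)\to\pi_6(S^7)=0,
\]
whose first map sends a generator to $\pm\beta(E)$.
\end{proof}

\subsection{The two fourfolds}

\begin{proof}[Proof of Theorem \ref{homotopy}]
The manifolds $Z'=\p(E')$ and $Z''=\p(E'')$ are $\p^1$-bundles over $\p^3$, so they are simply connected. Let $h$ be the pull-back of the hyperplane class and $\xi$ the tautological class. For both manifolds, the cohomology ring and the total Chern class are:
\[
\Z[h,\xi]/(h^4,\xi^2+4h^2),\qquad(1+h)^4(1+2\xi).
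\]
This proves i) and ii). In view of Lemma \ref{pi6}, for iii) we have to compute $\beta(E')$ and $\beta(E'')$.

\begin{step}[\emph{The two values differ by $6$}]
An $\SU(2)$-bundle on $\p^2$ is determined by $c_2$. Its extensions over the $6$-cell of $\p^3$ are permuted transitively by $\pi_6(B\SU(2))=\Z/2$. So there are at most two $\SU(2)$-bundles on $\p^3$ with $c_2=4$. By a), they are $E'$ and $E''$. Hence:
\[
E''\simeq(E'\vee\vartheta)\circ c,
\]
where $c:\p^3\to\p^3\vee S^6$ pinches off a sphere from the top cell, and $\vartheta$ is the generator of $\pi_6(B\SU(2))$.

We have the decomposition:
\[
\pi_7(\p^3\vee S^6)=\pi_7(\p^3)\oplus\pi_7(S^6)\oplus\Z,
\]
where the last summand is generated by the Whitehead product of generators of $\pi_2(\p^3)$ and $\pi_6(S^6)$. This summand is killed by $E'\vee\vartheta$, because $\pi_2(B\SU(2))=0$. The first component of $c\circ p$ is $p$. The second one is the attaching map of the top cell of $\p^4/\p^2$. It equals $\eta$, since $\mathrm{Sq}^2(h^3)=h^4$ in $\HH^8(\p^4,\Z/2)$. Using b), we obtain:
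\begin{equation}\label{six}
\beta(E'')=\beta(E')+\vartheta\circ\eta=\beta(E')+6.
\end{equation}
\end{step}

\begin{step}[\emph{The value on $E''$}]
Let $N$ be the null-correlation bundle. As a smooth bundle, its fibre at $[x]$ is the orthogonal complement in $\C^4=\mathbb H^2$ of the quaternionic line through $x$. So the principal bundle of $p^*N$ is $\Sp(2)\to S^7$. By c), the element $\beta(N)$ generates $\Z/12$.

Let $g:\p^3\to\p^3$ be the map squaring the four coordinates. The bundle $g^*N$ has $c_2=4$, and it is the cohomology of a monad:
\[
\OO_{\p^3}(-2)\to\OO_{\p^3}^4\to\OO_{\p^3}(2).
\]
From this we read $\hh^0(g^*N(-2))=0$ and $\hh^1(g^*N(-2))=1$, so $\alpha(g^*N)=1$. By a) and the first step, $g^*N$ is isomorphic to $E''$ as an $\SU(2)$-bundle. The map $g$ is covered by a self-map of $S^7$ of degree $2^4$. Therefore:
\[
\beta(E'')=16\,\beta(N)\in\{4,8\}.
\]
\end{step}

By \eqref{six} we get $\beta(E')\in\{10,2\}$. Lemma \ref{pi6} now gives $\pi_6(Z')\simeq\Z/2$ and $\pi_6(Z'')\simeq\Z/4$.
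\end{proof}

\begin{thebibliography}{BMS18}

\bibitem[AM69]{AM} M.~Artin and B.~Mazur, \emph{Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[AR76]{AR} M.~F. Atiyah and E.~Rees, Vector bundles on projective 3-space, \emph{Invent. Math.} 35 (1976), 131--153.

\bibitem[BMS18]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, Integral $p$-adic Hodge theory, \emph{Publ. Math. IH\'ES} 128 (2018), 219--397.

\bibitem[Fae14]{Fae} D.~Faenzi, Even and odd instanton bundles on Fano threefolds of Picard number one, \emph{Manuscripta Math.} 144 (2014), 199--239.

\bibitem[Har78]{Har} R.~Hartshorne, Stable vector bundles of rank 2 on $\p^3$, \emph{Math. Ann.} 238 (1978), 229--280.

\bibitem[Jup73]{Jup} P.~E. Jupp, Classification of certain 6-manifolds, \emph{Proc. Cambridge Philos. Soc.} 73 (1973), 293--300.

\bibitem[Kem92]{Kem} G.~R. Kempf, Deformations of semi-Euler characteristics, \emph{Amer. J. Math.} 114 (1992), 973--978.

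\bibitem[Kol96]{Kol} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) 32, Springer, 1996.

\bibitem[Kuz12]{Kuz} A.~Kuznetsov, Instanton bundles on Fano threefolds, \emph{Cent. Eur. J. Math.} 10 (2012), 1198--1231.

\bibitem[Mum71]{Mum} D.~Mumford, Theta characteristics of an algebraic curve, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 4 (1971), 181--192.

\bibitem[Ray70]{Ray} M.~Raynaud, Sp\'ecialisation du foncteur de Picard, \emph{Publ. Math. IH\'ES} 38 (1970), 27--76.

\bibitem[Sor94]{Sor} C.~Sorger, La semi-caract\'eristique d'Euler--Poincar\'e des faisceaux $\omega$-quadratiques sur un sch\'ema de Cohen--Macaulay, \emph{Bull. Soc. Math. France} 122 (1994), 225--233.

\bibitem[Tod62]{Tod} H.~Toda, \emph{Composition methods in homotopy groups of spheres}, Ann. of Math. Studies 49, Princeton University Press, 1962.

\bibitem[Wal66]{Wal} C.~T.~C. Wall, Classification problems in differential topology V. On certain 6-manifolds, \emph{Invent. Math.} 1 (1966), 355--374.

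\end{thebibliography}

\end{document}
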